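\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\setm}{\setminus}
\DeclareMathOperator{\FF}{F}
\DeclareMathOperator{\lin}{L}
\DeclareMathOperator{\w}{w}

\title[The free set number of $G_\delta$-modifications]
{A short proof of the bound on the free set number of $G_\delta$-modifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Juh\'asz, Soukup and Szentmikl\'ossy bounded the free set number of the
$G_\delta$-modification $X_\delta$ of a $T_2$-space $X$. Their theorem gives
\begin{itemize}
\item $\FF(X_\delta)\le 2^{2^{2^{\FF(X)}}}$ for $T_2$-spaces and
$\FF(X_\delta)\le 2^{2^{\FF(X)}}$ for $T_3$-spaces.
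\end{itemize}
We prove their theorem, with a smaller bound, by one closing-off argument.
A variant of the argument shows that
\begin{itemize}
\item $\FF(X_\delta)\le 2^{\FF(X)\cdot\lin(X)}$ for $T_2$-spaces,
\end{itemize}
which settles the Lindel\"of case of a question of Bella and Spadaro.
\end{abstract}

\maketitle

\section{Free sets and the $G_\delta$-modification}

A sequence $\langle x_\alpha:\alpha<\eta\rangle$ in a space $X$ is {\em free} if,
for all $\beta<\eta$, the sets $\{x_\alpha:\alpha<\beta\}$ and
$\{x_\alpha:\alpha\ge\beta\}$ have disjoint closures. Following \cite{JSS}, we call
the range of such a sequence a {\em free set}, and we put
\[
\FF(X)=\sup_S|S|,\qquad \mu(X)=\sup_S\lin(\overline S),\qquad
\nu(X)=\sup_S|\overline S|,
\]
where $S$ runs over the free sets of $X$ and $\lin$ is the Lindel\"of number.
As in \cite{Ju}, finite values of cardinal functions are replaced by $\omega$.
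We write $\tau$ for the topology of $X$, and $X_\delta$ for the set $X$ with the
topology generated by the $G_\delta$-sets. A bar always means closure in $X$.

The main theorem of Juh\'asz, Soukup and Szentmikl\'ossy \cite[Theorem 3.3]{JSS}
says that every $T_2$-space $X$ satisfies
\begin{equation}\label{eq:JSS}
\FF(X_\delta)\le 2^{\mu(X)\cdot 2^{\FF(X)}}\cdot\nu(X)^{\mu(X)\cdot\FF(X)^+}.
\end{equation}
To show that a long sequence is not free in $X_\delta$, they use an elementary
submodel to find a point of large pseudocharacter, extract a subsequence converging
to that point, and analyze this subsequence. The extraction needs $X$ to be no larger
than the sequence, so they take a second submodel $M$ and transfer $\FF$, $\mu$ and
$\nu$ to the reflected space $X_M$.

The proof in Section \ref{sc:main} needs no pseudocharacter, convergent subsequence
or reflected space. Given a submodel $M$, consider the first term of the sequence
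whose index is not in $M$. By the $T_2$ property, at most one point of $M$ has this
term in all of its neighbourhoods from $M$. We show that there is such a point, and
that it already witnesses the failure of freeness in $X_\delta$.

\section{A covering lemma}

We shall need one standard fact about free sets. Versions of it appear in
\cite[Lemma 2.1]{JSS} and \cite[Lemma 2]{BS}.

\begin{lemma}\label{lm:cover}
Let $X$ be a space, $B\subset X$, and $\kappa=\FF(X)\cdot\mu(X)$. If
$\mc U\subset\tau$ covers $\overline S$ whenever $S\subset B$ is free in $X$, then
$B$ is covered by at most $\kappa$ members of $\mc U$.
\end{lemma}

\begin{proof}
Suppose not. For $\xi<\kappa^+$ we recursively choose a union $W_\xi$ of at most
$\kappa$ members of $\mc U$ and a point $b_\xi\in B$ such that
\[
\overline{\{b_\eta:\eta<\xi\}}\subset W_\xi\quad\text{and}\quad
b_\xi\notin\bigcup_{\eta\le\xi}W_\eta .
\]
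At every stage the sequence built so far is free, because the open set $W_\eta$
contains the closure of the terms with index below $\eta$ and omits all other terms.
So $W_\xi$ exists by $\mu(X)\le\kappa$, and then $b_\xi$ exists by our supposition.
We end up with a free sequence of length $\kappa^+>\FF(X)$, which is impossible.
\end{proof}

\section{Bounding the free set number of $X_\delta$}\label{sc:main}

The next theorem implies \eqref{eq:JSS}, since its bound is at most the second factor
there. Two devices in its proof are borrowed. The family $\mc W$ of open sets in a
submodel that omit a fixed point is used with free sequences in \cite{Sp1} and
\cite[Theorem 2.8]{JSS}. Covering the complement of a $G_\delta$-set one closed piece
at a time, as in (b) below, is done in \cite[Theorem 3]{BS}.

\begin{theorem}\label{tm:main}
If $X$ is a $T_2$-space then
\[
\FF(X_\delta)\le\nu(X)^{\FF(X)\cdot\mu(X)}.
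\]
\end{theorem}

\begin{proof}
Put $\kappa=\FF(X)\cdot\mu(X)$ and $\lambda=\nu(X)^\kappa$. We show that no sequence
$s=\langle x_\alpha:\alpha<\lambda^+\rangle$ in $X$ is free in $X_\delta$.

As $\lambda^\kappa=\lambda$, for a large regular $\vartheta$ there is
$M\prec H(\vartheta)$ with $|M|=\lambda$, $[M]^{\le\kappa}\subset M$ and
$\lambda\cup\{\lambda,X,\tau,s\}\subset M$. Every member of $M$ of size at most
$\lambda$ is then a subset of $M$, and $\gamma=M\cap\lambda^+$ is an ordinal below
$\lambda^+$. Let
\[
A=\{x_\alpha:\alpha<\gamma\}\subset M,\qquad
\mc W=\{W\in\tau\cap M:x_\gamma\notin W\},\qquad
P=(X\cap M)\setm\bigcup\mc W .
\]
Two distinct points of $X\cap M$ have disjoint open neighbourhoods in $M$, and one of
these omits $x_\gamma$. Hence $|P|\le1$.

\smallskip

(a) {\em No subfamily of $\mc W$ of size at most $\kappa$ covers $A$.}
The union of such a subfamily belongs to $M$ and omits $x_\gamma$. By elementarity it
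omits $x_\alpha$ for some $\alpha<\gamma$.

\smallskip

(b) {\em Every $G_\delta$-set $G\supset P$ meets $A$.}
Write $G=\bigcap_{n<\omega}U_n$ with each $U_n$ open. If $S\subset A\setm U_n$ is free
in $X$, then $|S|\le\kappa$ gives $S,\overline S\in M$, and $|\overline S|\le\lambda$
gives $\overline S\subset M$. Also $\overline S$ misses $U_n\supset P$, so $\mc W$
covers $\overline S$. By Lemma \ref{lm:cover}, at most $\kappa$ members of $\mc W$
cover $A\setm U_n$. The same is then true of
$A\setm G=\bigcup_{n<\omega}(A\setm U_n)$, so $A\setm G\ne A$ by (a).

\smallskip

Since the empty set is a $G_\delta$-set, (b) shows that $P\ne\emptyset$, say
$P=\{p\}$.

\smallskip

(c) {\em Every $G_\delta$-set containing $p$ meets $\{x_\alpha:\alpha\ge\gamma\}$.}
Otherwise there are open neighbourhoods $\langle U_n:n<\omega\rangle$ of $p$ and
$\beta<\lambda^+$ such that $\bigcap_nU_n$ misses $\{x_\alpha:\alpha\ge\beta\}$. As
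$p\in M$, we can take them in $M$. But then $\beta<\gamma$, while every $U_n$ contains
$x_\gamma$ because $p\in P$. This is a contradiction.

\smallskip

By (b) and (c), the $X_\delta$-closures of $\{x_\alpha:\alpha<\gamma\}$ and
$\{x_\alpha:\alpha\ge\gamma\}$ both contain $p$. So $s$ is not free in $X_\delta$.
\end{proof}

Recall that $|Y|\le2^{2^{d(Y)}}$ for $T_2$-spaces $Y$ and
$\lin(Y)\le\w(Y)\le2^{d(Y)}$ for $T_3$-spaces $Y$, see \cite{Ju}. Thus
$\mu(X)\le\nu(X)\le2^{2^{\FF(X)}}$ when $X$ is $T_2$, and $\mu(X)\le2^{\FF(X)}$ when
$X$ is $T_3$. Substituting into Theorem \ref{tm:main}, we recover
\cite[Corollary 3.4]{JSS}.

\begin{corollary}
A $T_2$-space $X$ satisfies $\FF(X_\delta)\le2^{2^{2^{\FF(X)}}}$. It satisfies
$\FF(X_\delta)\le2^{2^{\FF(X)}}$ whenever $\mu(X)\le2^{\FF(X)}$, and so whenever it
is $T_3$.
\end{corollary}

\section{A sharper bound involving the Lindel\"of number}

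The proof of \eqref{eq:JSS} is complete. We now show that a little more work removes
$\nu(X)$ from the bound. Lemma \ref{lm:cover} with $B=X$ gives the inequality
$\lin(X)\le\FF(X)\cdot\mu(X)$ of \cite[Theorem 2.3]{JSS}. Since also
$\mu(X)\le\lin(X)$, we have
\[
\FF(X)\cdot\mu(X)=\FF(X)\cdot\lin(X).
\]

In Section \ref{sc:main}, $\nu(X)$ served only to put the closures of free subsets of
$A$ inside $M$. It turns out to be enough that $M$ contains a network at each point of
these closures. Related arguments occur in \cite{Sp1} and \cite[Theorem 9]{Sp2}.

\begin{lemma}\label{lm:net}
Let $X$ be a $T_2$-space with $\lin(X)\le\kappa$, and let $M\prec H(\vartheta)$ satisfy
$X,\tau\in M$ and $[M]^{\le\kappa}\subset M$. If $S\in[X\cap M]^{\le\kappa}$,
$U\in\tau$ and $p\in\overline S\cap U$, then $p\in N\subset U$ for some $N\in M$.
\end{lemma}

\begin{proof}
The closed set $X\setm U$ is covered by open sets $O$ with $p\notin\overline O$, hence
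by a family $\mc O$ of at most $\kappa$ of them. Let
$N=\bigcap\{\overline{S\setm O}:O\in\mc O\}$, meaning $X$ if $\mc O$ is empty. Each
$\overline{S\setm O}$ contains $p$ and misses $O$, so $p\in N\subset U$. By
$[M]^{\le\kappa}\subset M$, each $S\setm O$ belongs to $M$, and so does the family of
their closures. Thus $N\in M$.
\end{proof}

\begin{theorem}\label{tm:FL}
If $X$ is a $T_2$-space then
\[
\FF(X_\delta)\le2^{\FF(X)\cdot\lin(X)}.
\]
\end{theorem}

\begin{proof}
Put $\kappa=\FF(X)\cdot\lin(X)$ and $\lambda=2^\kappa$. Take $s$, $M$, $\gamma$, $A$
and $\mc W$ as in the proof of Theorem \ref{tm:main}, but now let
\[
P=\bigcup\big\{\overline S:S\in[A]^{\le\kappa}\big\}\setm\bigcup\mc W .
\]
The proof of (a) is unchanged. So is that of (b), except that $\mc W$ now covers
$\overline S$ simply because $\overline S$ misses $P$. In particular $P\ne\emptyset$.

If $p,q\in P$ were distinct, Lemma \ref{lm:net} would give sets $N\ni p$ and
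$N'\ni q$ in $M$ that lie in disjoint open sets. By elementarity these open sets can be
taken in $M$, and then both contain $x_\gamma$, which is absurd. So $P=\{p\}$ for
some $p$.

Suppose that (c) fails. Then there are open neighbourhoods $U_n$ of $p$ and
$\beta<\lambda^+$ such that $\bigcap_nU_n$ misses $\{x_\alpha:\alpha\ge\beta\}$. By
Lemma \ref{lm:net}, pick $N_n\in M$ with $p\in N_n\subset U_n$. Since
$\langle N_n:n<\omega\rangle\in M$, we can take $\langle U_n:n<\omega\rangle$ and
$\beta$ in $M$, keeping $N_n\subset U_n$. Then $\beta<\gamma$ and
$x_\gamma\in\bigcap_nU_n$, a contradiction. So (b) and (c) hold, and again $s$ is not
free in $X_\delta$.
\end{proof}

The real line attains this bound. The same bound for $\lin(X_\delta)$ is due to
Carlson, Porter and Ridderbos \cite{CPR}.

Bella and Spadaro \cite[Question 10]{BS} asked whether $\FF(X_\delta)\le2^{\FF(X)}$
for regular spaces, or at least for regular Lindel\"of spaces. They proved this for
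regular Lindel\"of spaces with $\FF(X)=\omega$, and Spadaro \cite{Sp2} treated
pseudoradial Lindel\"of $T_2$-spaces. Theorem \ref{tm:FL} does not decide the question
for all regular spaces, but it answers the Lindel\"of version.

\begin{corollary}
Every Lindel\"of $T_2$-space $X$ satisfies $\FF(X_\delta)\le2^{\FF(X)}$.
\end{corollary}

\end{document}
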